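\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\Omega^*}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\cOms}{\overline{\Omega^*}}
\newcommand{\bOm}{\partial\Omega}
\newcommand{\bOms}{\partial\Omega^*}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of convergence for the parabolic optimal transport
flow on domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitagawa proved that the parabolic optimal transport flow between uniformly
$c$-convex domains exists for all time and converges, provided the cost
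satisfies the weak Ma--Trudinger--Wang condition. We give a shorter proof
under the same hypotheses, in which one application of the maximum principle
bounds the second derivatives both in the interior and on the boundary.
\end{abstract}

\section{Introduction}
Let $f$ and $g$ be densities of equal mass on domains $\Om,\Oms\subset\R^n$,
and let $c$ be a cost function. The optimal transport problem asks for a map
$T$ that pushes $f$ forward to $g$ and maximizes $\int_\Om c(x,T(x))f(x)\,dx$.
Under standard assumptions $T=Y(\cdot,\nabla u)$, where the potential $u$
solves
\begin{equation}\label{elliptic}
\det\bigl(\nabla^2u-A(x,\nabla u)\bigr)=B(x,\nabla u)\ \text{ in }\Om,
\qquad T(\Om)=\Oms,
\end{equation}
and $Y$, $A$, $B$ are determined by $c$, $f$, $g$.

Interior regularity for \eqref{elliptic} is due to Ma, Trudinger, and Wang
\cite{MTW}. Global regularity is due to Trudinger and Wang \cite{TW}, who
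extended the method used by Urbas \cite{U} for the quadratic cost. Related
flows were studied by Schn\"urer and Smoczyk \cite{SS} and, on closed
manifolds, by Kim, Streets, and Warren \cite{KSW}. Kitagawa \cite{K} showed
that under the conditions of \cite{TW} the flow
\[
\dot u=\log\det\bigl(\nabla^2u-A(x,\nabla u)\bigr)-\log B(x,\nabla u),
\qquad T(\bOm,t)\subset\bOms,
\]
exists for all time and converges to a solution of \eqref{elliptic}. This is
the theorem we reprove.

The heart of the matter is a bound on $w=\nabla^2u-A(x,\nabla u)$. In
\cite{K} one first shows that strict $c$-convexity persists, in order to
construct a dual flow on $\Oms$. A local barrier argument for both flows shows
that the direction $\beta$ of the linearized boundary condition is uniformly
oblique. Three estimates for $w$ follow: a reduction to the boundary, which
again uses the dual flow, a barrier argument for $w_{\beta\beta}$, and a
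further barrier argument for tangential directions. They are combined by
comparing fractional powers of $\sup|w|$. Later work on this flow
\cite{AK1,AK2} relies on the same scheme.

We replace these three estimates by an examination of the maximum point of
\[
\log\frac{w(\xi,\xi)}{\gamma(\xi,\xi)}+N\Psi .
\]
Here $\gamma$ is an explicit metric for which $\beta$ is normal to $\bOm$. At
a boundary maximum $\xi$ can then be taken either tangential or parallel to
$\beta$, and in both cases $D_\beta w_{\xi\xi}$ can be computed from the
boundary condition and the equation. The weight $\Psi$ contains a multiple of
the normal derivative of $u$. This term is linear in $\nabla u$, so it is
harmless in the interior, and on $\bOm$ it absorbs every unbounded error.
Obliqueness comes from one preliminary use of the maximum principle. No dual
flow, local barrier, or globally convex defining function is needed. Finally,
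convergence follows from an energy identity, which also recovers the
exponential rate that Abedin and Kitagawa \cite{AK1} obtained from a
differential Harnack inequality.

To our knowledge this test function is new, but several ingredients are not.
The boundary identities of Lemma~\ref{identities} and the Pogorelov
computation of Lemma~\ref{pogorelov} are versions of those in \cite{U,TW}, and
the bound on $\dot u$ is as in \cite{K}. The obliqueness proof combines the
auxiliary function of \cite{U,TW} with the global argument of Brendle and
Warren \cite[Section~2]{BW}. The exponential term in $\Psi$ is the barrier of
Jiang, Trudinger, and Yang \cite{JTY,JT}. The idea of adapting a test function
to the boundary condition goes back to Lions, Trudinger, and Urbas \cite{LTU},
and recovering a purely normal derivative from a trace is familiar from
curvature flows with free boundary \cite{St}. Entropy dissipation was used for
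the quadratic cost in \cite{DKPS}. All of these steps are proved below. We
quote only the general theory of uniformly parabolic equations that is also
quoted in \cite{K}: the maximum principle, linear Schauder theory
(Theorem~\ref{schauder}), and the H\"older estimate for second derivatives
(Theorem~\ref{krylov}).

The main notation is collected here.
\begin{center}
\begin{tabular}{lll}
Notation & Meaning & Location\\ \hline
$Y$, $A$, $\U$ & objects defined by the cost & Section~\ref{sec:prelim}\\
$A^k_{ij}$, $A^{kl}_{ij}$ & $D_{p_k}A_{ij}$, $D_{p_kp_l}A_{ij}$
 & Section~\ref{sec:prelim}\\
$h$, $h^*$, $G$ & defining functions, $h^*\circ Y$ & Section~\ref{sec:main}\\
$F[u]$ & $F(x,\nabla u)$ & Section~\ref{sec:main}\\
$\beta$, $\theta$, $H_{ij}$ & $G_p[u]$, $\beta\cdot\nabla h$,
 $h_{ij}-A^k_{ij}h_k$ & \eqref{betadef}\\
$\chi$ & $|w\beta|$ on $\bOm$ & Lemma~\ref{static}\\
$\sigma$, $\sigma^*$, $S$ & $\tr w$, $\tr w^{-1}$, $\sigma+\sigma^*$
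 & Section~\ref{sec:first}
\end{tabular}
\end{center}

\section{Preliminaries of Optimal Transport}\label{sec:prelim}
Throughout, $\Om$ and $\Oms$ are smooth bounded domains with outer unit
normals $\nu$ and $\nu^*$. The densities $f$ and $g$ are smooth and positive
on $\cOm$ and $\cOms$, and $\int_\Om f=\int_{\Oms}g$. Indices of $c$ before
and after a comma denote derivatives in $x$ and $y$ respectively, $(c^{l,k})$
is the inverse of $(c_{k,l})$, and repeated indices are summed. The first
three hypotheses on the cost are:
\begin{itemize}
\item[(A0)] $c\in C^{4+\alpha}(\cOm\times\cOms)$ for some $\alpha\in(0,1]$.
\item[(A1)] The maps $y\mapsto\nabla_xc(x,y)$ and $x\mapsto\nabla_yc(x,y)$ are
injective for each $x\in\cOm$ and each $y\in\cOms$ respectively.
\item[(A2)] $\det(c_{k,l})\ne0$ on $\cOm\times\cOms$.
\end{itemize}
We may assume $\alpha<1$. Extend $c$, $f$, $g$ slightly beyond their domains.
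By (A1) and (A2), $(x,y)\mapsto(x,\nabla_xc(x,y))$ is a diffeomorphism from a
neighborhood of $\cOm\times\cOms$ onto a neighborhood $\U'$ of the compact set
\[
\U=\{(x,\nabla_xc(x,y)):x\in\cOm,\ y\in\cOms\}.
\]
Write its inverse as $(x,p)\mapsto(x,Y(x,p))$, and put
$A_{ij}(x,p)=c_{ij}(x,Y(x,p))$. Upper indices on $A$ denote derivatives in
$p$. Differentiating $Y(x,\nabla_xc(x,y))=y$ gives
\begin{equation}\label{Y}
Y^l_{p_k}=c^{l,k},\qquad Y_{x_i}+A_{ik}Y_{p_k}=0,\qquad
A^k_{ij}=c_{ij,l}c^{l,k}.
\end{equation}
The last hypothesis is the weak Ma--Trudinger--Wang condition:
\begin{itemize}
\item[(A3w)] $A^{kl}_{ij}\eta_i\eta_jq_kq_l\ge0$ on $\U$ whenever
$q\cdot\eta=0$.
\end{itemize}

\begin{defin}\label{domains}
The domains are uniformly $c$- and $c^*$-convex with respect to each other if
the sets $\nabla_yc(\Om,y)$, $y\in\Oms$, and $\nabla_xc(x,\Oms)$, $x\in\Om$,
are convex, and for some $\delta_1>0$
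\begin{align*}
[D_i\nu_j-c^{l,k}c_{ij,l}\nu_k]\tau_i\tau_j&\ge\delta_1
 &&\text{on }\bOm\times\Oms,\\
[D_i\nu^*_j-c^{k,l}c_{l,ij}\nu^*_k]\tau^*_i\tau^*_j&\ge\delta_1
 &&\text{on }\Om\times\bOms,
\end{align*}
for all unit vectors $\tau$ tangent to $\bOm$ and $\tau^*$ tangent to $\bOms$.
\end{defin}

\begin{defin}
A function $u$ is $c$-convex if for each $x_0\in\Om$ there is $y_0\in\Oms$
such that $u-c(\cdot,y_0)$ attains its minimum over $\Om$ at $x_0$. A function
$u\in C^2(\cOm)$ is locally uniformly $c$-convex if
$\nabla^2u-A(x,\nabla u)>0$ on $\cOm$.
\end{defin}

We assume (A0)--(A3w) and the conditions of Definition~\ref{domains} from now
on. For a symmetric matrix $M$ we write
$M(\xi,\eta)=M_{\xi\eta}=M_{ij}\xi_i\eta_j$.

\begin{lemma}\label{taylor}
Let $x\in\Om$ and $(x,p),(x,p+q)\in\U$. Then the matrix
$R=A(x,p+q)-A(x,p)-A^k(x,p)q_k$ satisfies
\[
R(\eta,\eta)\ge-C|\eta|\,|q\cdot\eta|\qquad\text{for all }\eta\in\R^n,
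\]
where $C$ depends only on $c$ and the domains.
\end{lemma}
\begin{proof}
Take $|\eta|=1$ and apply (A3w) to $\eta$ and $q-(q\cdot\eta)\eta$. As $|q|$
is bounded, this gives $A^{kl}_{ij}\eta_i\eta_jq_kq_l\ge-C|q\cdot\eta|$ on
$\U$. The segment from $(x,p)$ to $(x,p+q)$ lies in $\U$, so Taylor's formula
gives the claim.
\end{proof}

\section{The Main Problem}\label{sec:main}
Let $h$ be a normalized defining function for $\Om$, that is, a smooth
function on $\R^n$ which is negative in $\Om$, positive outside $\cOm$, and
has $\nabla h=\nu$ on $\bOm$. Let $h^*$ be one for $\Oms$. Put
\[
B(x,p)=|\det c_{k,l}(x,Y)|\,\frac{f(x)}{g(Y)},\qquad \Bt=\log B,\qquad
G(x,p)=h^*(Y),
\]
where $Y=Y(x,p)$. Thus $A,\Bt\in C^{2+\alpha}$ and $G\in C^{3+\alpha}$. For
any function $F(x,p)$ we abbreviate $F[u]=F(x,\nabla u)$, and we set
\[
T=Y[u],\qquad w=\nabla^2u-A[u],\qquad (w^{ij})=w^{-1}.
\]
The flow is
\begin{equation}\label{flow}
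\begin{cases}
\dot u=\log\det w-\Bt[u]&\text{in }\Om,\\
G[u]=0&\text{on }\bOm,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
The boundary condition says that $T(\bOm,t)\subset\bOms$, so it does not
depend on the choice of $h^*$.

\begin{thm}[Kitagawa {\cite[Theorem 3.1]{K}}]\label{main}
Let $c$ satisfy \textup{(A0)--(A3w)}, and let $\Om$, $\Oms$ be uniformly $c$-
and $c^*$-convex with respect to each other. Let $u_0\in C^{2+\alpha}(\cOm)$
be locally uniformly $c$-convex, with $G[u_0]=0$ on $\bOm$ and
$Y[u_0](\Om)=\Oms$. Then \eqref{flow} has a solution for which $u$,
$\nabla u$, $\nabla^2u$, and $\dot u$ are continuous on
$\cOm\times[0,\infty)$. As $t\to\infty$, $u(\cdot,t)$ converges in $C^2(\cOm)$
to a $c$-convex solution $u^\infty$ of \eqref{elliptic}.
\end{thm}

\section{Preliminary Results}
Time plays no role in this section. Call $u\in C^2(\cOm)$ \emph{admissible} if
$(x,\nabla u)\in\U'$ and $w>0$ on $\cOm$, and $G[u]=0$ on $\bOm$. Derivatives
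of functions of $(x,p)$ are evaluated at $(x,\nabla u)$. Define on $\cOm$
\begin{equation}\label{betadef}
\beta=G_p[u],\qquad\theta=\beta\cdot\nabla h,\qquad
H_{ij}=h_{ij}-A^k_{ij}h_k .
\end{equation}
The chain rule reads
\begin{equation}\label{chain}
D_i(F[u])=F_{x_i}+A_{ik}F_{p_k}+w_{ik}F_{p_k}.
\end{equation}
In particular, by \eqref{Y}, $DT=Y_p\,w$ and $\nabla(G[u])=w\beta$.

\begin{lemma}\label{static}
If $u$ is admissible, then $T$ is a diffeomorphism of $\Om$ onto $\Oms$, and
$u$ is $c$-convex. On $\bOm$ we have $\theta>0$, and $w\beta=\chi\nu$ with
$\chi>0$.
\end{lemma}
\begin{proof}
Both domains are homeomorphic to convex sets, and $\cOms$ is homeomorphic to a
closed ball, so $E=\R^n\setminus\cOms$ has no bounded component. Since $DT$ is
invertible, the bounded set $T(\Om)\cap E=T(\cOm)\cap E$ is open and closed in
$E$, hence empty. The open set $T(\Om)$ therefore lies in $\Oms$. As
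$T(\bOm)\subset\bOms$, the local diffeomorphism $T:\Om\to\Oms$ is proper, so
it is a covering. It is a diffeomorphism because $\Oms$ is simply connected.

Now $G[u]$ is negative in $\Om$ and zero on $\bOm$, so $w\beta=\chi\nu$ on
$\bOm$ with $\chi\ge0$. There $\beta_k=\nu^*_lc^{l,k}$, so $\beta\ne0$ and
$\chi\theta=w(\beta,\beta)>0$.

For $c$-convexity we argue along $c$-segments, in the spirit of
\cite{KM,TW}. Let $x_0\ne x_1$ be in $\Om$ and $y_0=T(x_0)$. Let $x(s)$,
$0\le s\le1$, be the curve in $\Om$ from $x_0$ to $x_1$ along which
$\nabla_yc(x(s),y_0)$ is affine in $s$. With $p=\nabla_xc(x(s),y_0)$, two
differentiations give $x''_k=-A^k_{ij}(x,p)x'_ix'_j$. Put $q=\nabla u(x)-p$
and $\phi(s)=u(x(s))-c(x(s),y_0)$. Then, with $R$ as in Lemma~\ref{taylor},
\[
\phi'=q\cdot x',\qquad \phi''=w(x',x')+R(x',x').
\]
By that lemma $\phi''>0$ wherever $\phi'=0$. Since $\phi'(0)=0$, it follows
that $\phi'>0$ on $(0,1]$, and so $\phi(1)>\phi(0)$.
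\end{proof}

In particular $(x,\nabla u)\in\U$, so the extensions of $c$, $f$, $g$ are
immaterial. Writing $D_\beta=\beta_kD_k$, we also get from \eqref{chain} that
\begin{equation}\label{DbetaF}
D_\beta(F[u])=\chi\,F_p\cdot\nu+O(1)\qquad\text{on }\bOm,
\end{equation}
where $O(1)$ is bounded in terms of the data and the first derivatives of $F$.

\begin{lemma}\label{identities}
Let $u\in C^3(\cOm)$ be admissible. Then
\begin{equation}\label{codazzi}
D_kw_{ij}+A^m_{ij}w_{mk}\quad\text{is symmetric in }i,j,k.
\end{equation}
Put $Q_{ij}=D_\beta w_{ij}-A^m_{ik}\beta_kw_{mj}-A^m_{jk}\beta_kw_{mi}$. On
$\bOm$, for every tangent vector $\tau$,
\begin{align}
D_\beta\theta&=H(\beta,\beta)+\chi\,G_{pp}(\nu,\nu),\label{Dtheta}\\
Q(\tau,\tau)&=\chi\,H(\tau,\tau)-G_{pp}(w\tau,w\tau).\label{Qtan}
\end{align}
\end{lemma}
\begin{proof}
Differentiating $w_{ij}=u_{ij}-c_{ij}(x,T)$ shows that the expression in
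\eqref{codazzi} equals $u_{ijk}-c_{ijk}$. Next, differentiate
$G_{x_i}+A_{ik}G_{p_k}=0$ in $p_j$ and use \eqref{chain} with $F=G_{p_j}$:
\[
D_i\beta_j=G_{p_jp_k}w_{ki}-A^j_{ik}\beta_k .
\]
Together with $w\beta=\chi\nu$ this gives \eqref{Dtheta}. With \eqref{codazzi}
it also gives, on $\bOm$,
\[
D_{ij}(G[u])=D_j(w_{ik}\beta_k)=Q_{ij}+\chi A^m_{ij}\nu_m+(wG_{pp}w)_{ij}.
\]
The functions $G[u]$ and $h$ vanish on $\bOm$, where their gradients are
$\chi\nu$ and $\nu$. Hence $D_{ij}(G[u])\tau_i\tau_j=\chi h_{ij}\tau_i\tau_j$,
and \eqref{Qtan} follows.
\end{proof}

\section{Short-time Existence}
For functions of $(x,t)$, $C^{k+\alpha}$ and $\|\cdot\|_{k+\alpha}$ refer to
parabolic H\"older spaces. A \emph{solution on $[0,t_1]$} will mean a solution
of \eqref{flow} that is admissible at each time and lies in
$C^{2+\alpha'}(\cOm\times[0,t_1])$ for some $\alpha'>0$. We use the following
linear result \cite[Chapter IV and Theorem 5.18]{L}.

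\begin{thm}\label{schauder}
Let $L_0=a^{ij}D_{ij}+b^kD_k-\partial_t$ be uniformly parabolic with
coefficients in $C^\alpha(\cOm\times[0,1])$, and let $\beta_0\in C^{1+\alpha}$
satisfy $\beta_0\cdot\nu>0$ on $\bOm\times[0,1]$. Let $s\le1$,
$k_1\in C^\alpha(\cOm\times[0,s])$, and $k_2\in C^{1+\alpha}(\bOm\times[0,s])$
with $k_2(\cdot,0)=0$. Then the problem $L_0v=k_1$, $D_{\beta_0}v=k_2$,
$v(\cdot,0)=0$ has a unique solution in $C^{2+\alpha}$, and
\[
\|v\|_{2+\alpha}\le C(\|k_1\|_\alpha+\|k_2\|_{1+\alpha}).
\]
Here $C$ depends only on $\Om$, $\alpha$, the norms of the coefficients, and
the constants of parabolicity and obliqueness.
\end{thm}

\begin{thm}\label{short}
For every admissible $u_0\in C^{2+\alpha}(\cOm)$ there is a solution on some
interval $[0,s]$. For fixed $c,f,g,\Om,\Oms$, the time $s>0$ depends only on
$\alpha$, an upper bound for $\|\nabla u_0\|_{C^{1+\alpha}}$, and positive
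lower bounds for $w$ and $\theta|_{\bOm}$ at $u_0$.
\end{thm}
\begin{proof}
This is the usual contraction argument (cf.\ \cite[Chapter 8]{Lu}). Let
\begin{equation}\label{Fdef}
\F(x,p,r)=\log\det(r-A(x,p))-\Bt(x,p),
\end{equation}
and let $L_0$, $D_{\beta_0}$ be the linearizations at $u_0$ of the equation
and the boundary condition. By Lemma~\ref{static}, $\beta_0\cdot\nu>0$. For
$v=u-u_0$ the problem becomes
\[
L_0v=-\F(x,\nabla u_0,\nabla^2u_0)-R_1(v),\qquad D_{\beta_0}v=-R_2(v),\qquad
v(\cdot,0)=0,
\]
where $R_1$ and $R_2$ are the first order Taylor remainders of $\F$ and $G$.

Consider the set of $v$ with $v(\cdot,0)=0$ and $\|v\|_{2+\alpha}\le M$. On
it $|\nabla v|+|\nabla^2v|\le CMs^{\alpha/2}$, so for small $s$ the remainders
are defined and $w>0$ for $u_0+v$. Use the $C^\alpha$ norm for $i=1$ and the
$C^{1+\alpha}$ norm for $i=2$. By the mean value formula,
$R_i(v)-R_i(\tilde v)$ is a sum of products $ab$, where both factors vanish at
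$t=0$, $\|a\|\le C_M$, and $\|b\|\le C\|v-\tilde v\|_{2+\alpha}$. A function
that vanishes at $t=0$ is bounded by $s^{\alpha/2}$ times its $C^\alpha$ norm,
so the product rule gives $\|ab\|\le Cs^{\alpha/2}\|a\|\|b\|$ in either norm.
Now choose $M$ large and then $s$ small. By Theorem~\ref{schauder}, solving
the linear problem with $v$ inserted in the right-hand sides is a contraction
of this set into itself. Its fixed point gives the solution.
\end{proof}

Solutions gain regularity for $t>0$ in the standard way. Apply the local
Schauder estimates \cite[Chapter IV]{L} to difference quotients in $t$, in $x$
in the interior, and in tangential directions after flattening $\bOm$, and
recover the double normal derivative from the equation. Since
$\F\in C^{2+\alpha}$ and $G\in C^{3+\alpha}$, this gives
\begin{equation}\label{reg}
\begin{gathered}
\dot u\in C^2_xC^1_t(\cOm\times(0,t_1]),\qquad
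\nabla^2u\in C^2_xC^1_t(\Om\times(0,t_1]),\\
u(\cdot,t)\in C^3(\cOm)\quad\text{for }0<t\le t_1,
\end{gathered}
\end{equation}
which justifies the differentiations below. At $t=0$ we use only the
continuity of $u$, $\nabla u$, $\nabla^2u$, and $\dot u$.

\section{Estimates of $\nabla u$ and $\dot u$}\label{sec:first}
In this section and the next two, $u$ is a solution on $[0,t_1]$. Constants,
including those implicit in $O(\cdot)$, may depend on $c,f,g,\Om,\Oms,u_0$,
but never on $t_1$. The linearized operator is
\[
L\phi=w^{ij}(\phi_{ij}-A^k_{ij}\phi_k)-\Bt_{p_k}\phi_k-\dot\phi,
\]
and we write $\sigma=\tr w$, $\sigma^*=\tr w^{-1}$, and $S=\sigma+\sigma^*$.

\begin{thm}\label{first}
We have $|\nabla u|+|\dot u|\le C$ and $C^{-1}\le\det w\le C$. Consequently
$\sigma,\sigma^*\ge C^{-1}$ and $|\nabla^2u|\le C\sigma$.
\end{thm}
\begin{proof}
The gradient is bounded because $(x,\nabla u)\in\U$. Differentiating
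\eqref{flow} in $t$ gives $L\dot u=0$ in $\Om$ and $D_\beta\dot u=0$ on
$\bOm$. Since $\beta\cdot\nu>0$, the maximum principle and Hopf's lemma give
$|\dot u|\le\max|\dot u(\cdot,0)|$. The rest follows from
$\det w=B[u]e^{\dot u}$ and the arithmetic--geometric mean inequality.
\end{proof}

\begin{lemma}\label{LF}
If $F(x,p)$ is $C^2$, then $L(F[u])=F_{p_kp_l}w_{kl}+O(\sigma^*)$. In
particular $L(F[u])=O(S)$. The constants depend on $F$ only through bounds for
its first and second derivatives at $(x,\nabla u)$.
\end{lemma}
\begin{proof}
By the chain rule,
\[
L(F[u])=F_{x_k}Lx_k+F_{p_k}Lu_k
+w^{ij}\bigl(F_{x_ix_j}+2F_{x_ip_k}u_{kj}+F_{p_kp_l}u_{ki}u_{lj}\bigr).
\]
Clearly $Lx_k=O(\sigma^*)$, and differentiating the equation gives
$Lu_k=w^{ij}\partial_{x_k}A_{ij}+\Bt_{x_k}=O(\sigma^*)$. It remains to
substitute $u_{ij}=w_{ij}+A_{ij}$.
\end{proof}

\section{Uniform Obliqueness of the Boundary Condition}
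We now fix the defining functions. They need to be convex only near the
boundaries.

\begin{lemma}\label{defining}
There are choices of $h$, $h^*$ and constants $\delta,\eps>0$ such that
\[
H\ge\delta I,\qquad G_{pp}\ge\delta I,\qquad Lh\ge\tfrac12\delta\sigma^*
\]
on the set $\mathcal N=\{(x,t):h\ge-\eps,\ G[u]\ge-\eps\}$, which contains
$\bOm\times[0,t_1]$.
\end{lemma}
\begin{proof}
Start from any normalized defining functions $\bar h$, $\bar h^*$, and put
$h=(e^{\Lambda\bar h}-1)/\Lambda$ and $h^*=(e^{\Lambda\bar h^*}-1)/\Lambda$.
On the boundaries this leaves the gradients unchanged and adds
$\Lambda\nu\otimes\nu$ and $\Lambda\nu^*\otimes\nu^*$ to the Hessians. Regard
$H$ and $G_{pp}$ as functions on $\U$. Differentiating
$\nabla_xc(x,Y(x,p))=p$ twice in $p$ gives
\[
G_{p_kp_l}=c^{i,k}c^{j,l}\bigl(h^*_{ij}-c^{r,s}c_{s,ij}h^*_r\bigr).
\]
By Definition~\ref{domains} and Cauchy's inequality, there is $\delta>0$ such
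that for all large $\Lambda$ we have $H\ge2\delta I$ where $h=0$, and
$G_{pp}\ge2\delta I$ where $G=0$. Moreover $\det H\to\infty$ uniformly on
$\{h=0\}$ as $\Lambda\to\infty$. Let $C_0$ be the upper bound for $\det w$,
and fix $\Lambda$ so large that
\[
n(\det H/C_0)^{1/n}>2|\Bt_p\cdot\nabla h|\qquad\text{where }h=0.
\]
By compactness of $\U$, for small $\eps$ these three inequalities persist on
$\{h\ge-\eps,\ G\ge-\eps\}$, with $\delta$ in place of $2\delta$. Since
$w^{ij}H_{ij}\ge n(\det H/\det w)^{1/n}$, on $\mathcal N$ we obtain
\[
Lh=w^{ij}H_{ij}-\Bt_p\cdot\nabla h\ge\tfrac12w^{ij}H_{ij}
\ge\tfrac12\delta\sigma^*.\qedhere
\]
\end{proof}

\begin{thm}\label{oblique}
There are constants $K,\mu,\theta_0>0$ such that the function
$\rho=-K(G+\mu h)$, which is nonnegative on $\U$, satisfies
\[
\theta+\rho[u]\ge\theta_0\qquad\text{on }\cOm\times[0,t_1].
\]
In particular $\beta\cdot\nu\ge\theta_0$ on $\bOm$.
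\end{thm}
\begin{proof}
On $\mathcal N$, Lemma~\ref{LF} gives $L(G[u])\ge\delta\sigma-C\sigma^*$. Fix
$\mu\ge1$ so that $L(G[u]+\mu h)\ge\delta S$ there. Put $\Phi=\theta+\rho[u]$.
We have $|\theta|\le C$ and $|L\theta|\le CS$, and $\theta(\cdot,0)>0$ near
$\bOm$. So we can fix $K$ large enough that
\[
\Phi\ge1\text{ outside }\mathcal N,\qquad L\Phi<0\text{ in }\mathcal N,\qquad
\min_{\cOm}\Phi(\cdot,0)>0 .
\]
The minimum of $\Phi$ is then bounded below as claimed, unless it is attained
at a point of $\bOm\times(0,t_1]$. At such a point $\Phi=\theta$,
$D_\beta(G[u])=\chi\theta$, and $D_\beta h=\theta$. As $\beta$ points outward,
\eqref{Dtheta} gives
\[
0\ge D_\beta\Phi\ge\delta(|\beta|^2+\chi)-K(\mu+\chi)\theta .
\]
Since $|\beta|\ge C^{-1}$ on $\bOm$, this bounds $\theta$ below by a positive
constant, whatever the value of $\chi>0$.
\end{proof}

\section{Global $C^2$ Estimates}
Given a point and a unit vector $\xi$, we write $\lambda=w_{\xi\xi}$ and
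choose a $w$-orthonormal basis $e_1,\dots,e_n$ with $e_1=\xi/\sqrt\lambda$. At
that point
\begin{equation}\label{frame}
w^{-1}=\sum_ae_a\otimes e_a,\qquad\sum_a|e_a|^2=\sigma^*,\qquad
|we_a|^2\le\sigma .
\end{equation}
The vectors $\xi$ and $e_a$ are held constant when we differentiate.

\begin{lemma}\label{pogorelov}
In $\Om\times(0,t_1]$ we have $L\log w_{\xi\xi}\ge-C(\sigma/\lambda)^2S$.
\end{lemma}
\begin{proof}
Let $P_{ab}=(D_\xi w)(e_a,e_b)$. Differentiate the equation twice in the
direction $\xi$, and note that $L(A_{\xi\xi}[u])=O(S)$ by Lemma~\ref{LF}. This
gives
\[
Lw_{\xi\xi}=\sum_{a,b}P_{ab}^2+w^{ij}A^{kl}_{ij}(w\xi)_k(w\xi)_l+O(\sigma S).
\]
Expand $w^{ij}$ by \eqref{frame}. For $a>1$ we have $e_a\cdot w\xi=0$, so the
contribution of $e_a$ to the middle term is nonnegative by (A3w). The
contribution of $e_1$ is $O(\sigma^2/\lambda)$.

Next, $D_{e_1}w_{\xi\xi}=\sqrt\lambda P_{11}$, and \eqref{codazzi} gives
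$D_{e_a}w_{\xi\xi}=\sqrt\lambda P_{1a}+O(\sigma|e_a|)$ for $a>1$. Therefore
\[
\sum_a(D_{e_a}w_{\xi\xi})^2
\le\lambda\Bigl(P_{11}^2+2\sum_{a>1}P_{1a}^2\Bigr)+C\sigma^2\sigma^*
\le\lambda\sum_{a,b}P_{ab}^2+C\sigma^2\sigma^* .
\]
Combining these,
\[
L\log w_{\xi\xi}
=\frac{Lw_{\xi\xi}}{\lambda}-\frac1{\lambda^2}\sum_a(D_{e_a}w_{\xi\xi})^2
\ge-C\Bigl(\frac{\sigma S}{\lambda}+\frac{\sigma^2(1+\sigma^*)}{\lambda^2}\Bigr).
\]
The claim follows since $\lambda\le\sigma$ and $S\ge1$.
\end{proof}

The next lemma provides a weight with a favorable sign both in the interior
and on the boundary.

\begin{lemma}\label{weight}
There is a function $\Psi$ on $\cOm\times[0,t_1]$ with $|\Psi|\le C$ such
that, for $t>0$,
\[
L\Psi\ge S-C\ \text{ in }\Om,\qquad D_\beta\Psi\le C-\chi\ \text{ on }\bOm .
\]
\end{lemma}
\begin{proof}
Fix $x_1\in\Om$ and let $\phi(x,t)=u_0(x)-u(x,t)+u(x_1,t)$. By
Theorem~\ref{first}, $\phi$, $\nabla\phi$, and $\dot\phi$ are bounded. Let
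$w_0=w(\cdot,0)$, and take $R$ as in Lemma~\ref{taylor} with $p=\nabla u$ and
$q=\nabla\phi$. Then
\[
\phi_{ij}-A^k_{ij}\phi_k=(w_0+R-w)_{ij}.
\]
Since $w_0>0$ on $\cOm$, that lemma and Cauchy's inequality give constants
$\eps_0,\kappa>0$ with
$(w_0+R)(\eta,\eta)\ge\eps_0|\eta|^2-\kappa(\nabla\phi\cdot\eta)^2$. Hence
$L\phi\ge\eps_0\sigma^*-\kappa w^{ij}\phi_i\phi_j-C$, and
\[
Le^{\kappa\phi}=\kappa e^{\kappa\phi}\bigl(L\phi+\kappa w^{ij}\phi_i\phi_j\bigr)
\ge C^{-1}\sigma^*-C .
\]
Now let $a=1+\max_{\U}|p|$ and
\[
\Psi=\tfrac12|\nabla u|^2-a\,\nabla h\cdot\nabla u+b\,e^{\kappa\phi}.
\]
By Lemma~\ref{LF}, the first two terms contribute $\sigma+O(\sigma^*)$ to
$L\Psi$, so $L\Psi\ge S-C$ for a large constant $b$. On $\bOm$, \eqref{DbetaF}
gives $D_\beta\Psi=\chi(\nabla u\cdot\nu-a)+O(1)\le C-\chi$.
\end{proof}

\begin{thm}\label{c2}
We have $C^{-1}I\le w\le CI$ on $\cOm\times[0,t_1]$.
\end{thm}
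\begin{proof}
With $\rho$ from Theorem~\ref{oblique}, define a quadratic form depending on
$(x,p)$ by
\[
\gamma(\xi,\xi)=\bigl(|G_p|^2|\xi|^2-(G_p\cdot\xi)^2\bigr)
+(\nabla h\cdot\xi)^2+\rho|\xi|^2 .
\]
By that theorem, $(x,\nabla u)$ stays in the compact subset of $\U$ where
$G_p\cdot\nabla h+\rho\ge\theta_0$. On this set $\gamma$ is positive definite.
Indeed, its three terms are nonnegative, and where $\rho=0$ we have
$G_p\cdot\nabla h>0$, so no $\xi\ne0$ is both parallel to $G_p$ and orthogonal
to $\nabla h$. Thus on this set $\log\gamma_{\xi\xi}$ and its first two
derivatives in $(x,p)$ are bounded, uniformly in unit vectors $\xi$.

For a constant $N$ to be chosen, let $(x_0,t_0,\xi)$ be a maximum point of
\[
V=\log w_{\xi\xi}-\log\gamma_{\xi\xi}[u]+N\Psi
\]
on $\cOm\times[0,t_1]\times\{|\xi|=1\}$. It suffices to bound $\sigma$ at this
point, since this bounds $V$, and hence $w$, from above everywhere. The lower
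bound then follows from $\det w\ge C^{-1}$. We may assume $t_0>0$. As $\xi$
maximizes $w_{\xi\xi}/\gamma_{\xi\xi}$ at $(x_0,t_0)$, there
\begin{equation}\label{top}
\lambda\le\sigma\le C\lambda .
\end{equation}
Here and below the constants $C$, $C_1$, $C_2$ do not depend on $N$.

If $x_0\in\Om$, then Lemmas~\ref{LF}, \ref{pogorelov}, and \ref{weight} give
\begin{equation}\label{inside}
0\ge LV\ge-C_1S+N(S-C).
\end{equation}

Suppose $x_0\in\bOm$. There $w\beta=\chi\nu$ and $\gamma\beta=\theta\nu$, so
the splitting $\R^n=T_{x_0}\bOm\oplus\R\beta$ is orthogonal for both $w$ and
$\gamma$. The ratio $w_{\xi\xi}/\gamma_{\xi\xi}$ therefore attains its maximum
on one of the two summands, and we may assume that $\xi$ is tangential or that
$\xi=\beta/|\beta|$. We claim that in both cases
\begin{equation}\label{claim}
Q(e_1,e_1)\le C(1+\chi)-C^{-1}\sigma .
\end{equation}
If $\xi$ is tangential, then \eqref{Qtan} and $|w\xi|\ge\lambda$ give
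$Q(e_1,e_1)\le C\chi/\lambda-\delta\lambda$. This implies \eqref{claim}, by
\eqref{top} and $\sigma\ge C^{-1}$.

If $\xi=\beta/|\beta|$, then $e_2,\dots,e_n$ are tangential. Since $H\ge0$,
\eqref{Qtan} and \eqref{frame} give $-Q(e_a,e_a)\le C\sigma$ for $a>1$. By the
equation, the identity $D_\beta\dot u=0$, and \eqref{DbetaF},
\[
\sum_aQ(e_a,e_a)=D_\beta\log\det w-2A^i_{ik}\beta_k
=D_\beta(\Bt[u])+O(1)=O(1+\chi).
\]
Hence $Q(e_1,e_1)\le C(1+\chi+\sigma)$. But in this case
$\sigma\le C\lambda\le C|w\xi|\le C\chi$, so \eqref{claim} holds again.

Now $D_\beta\log w_{\xi\xi}=Q(e_1,e_1)+O(1)$ by \eqref{top}, and
$D_\beta\log\gamma_{\xi\xi}[u]=O(1+\chi)$ by \eqref{DbetaF}. Since $\beta$
points outward, \eqref{claim} and Lemma~\ref{weight} give
\begin{equation}\label{edge}
0\le D_\beta V\le C_2(1+\chi)-C^{-1}\sigma+N(C-\chi).
\end{equation}
With $N=1+C_1+C_2$, each of \eqref{inside} and \eqref{edge} bounds
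$\sigma(x_0,t_0)$.
\end{proof}

\section{Long-time Existence and Convergence}
The problem is now uniformly parabolic and uniformly oblique. As in
\cite[Section 12]{K}, we appeal to the Evans--Krylov estimate for oblique
problems \cite[Chapter XIV]{L}. It is local in time, and we use it in the
following form.

\begin{thm}\label{krylov}
Let $\F(x,p,r)$ be $C^2$ on an open set with convex sections in $r$, and
suppose $\F$ is concave in $r$ with $\F_r>0$. Let $G(x,p)$ be $C^3$ on the
projection of this set. Let $u$ have the regularity \eqref{reg} and satisfy,
for $0<t\le t_1$,
\[
\dot u=\F(x,\nabla u,\nabla^2u)\text{ in }\Om,\qquad
G[u]=0\ \text{ and }\ G_p[u]\cdot\nu\ge\theta_0>0\text{ on }\bOm .
\]
Suppose $(x,\nabla u,\nabla^2u)$ stays in a compact subset $\mathcal K$ of the
domain of $\F$. Then for each $s_0>0$,
\[
\|\nabla^2u(\cdot,t)\|_{C^{\alpha'}(\cOm)}\le C\qquad\text{for }s_0\le t\le t_1,
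\]
where $\alpha'\in(0,1)$ and $C$ depend only on $\Om$, $\F$, $G$, $\mathcal K$,
$\theta_0$, and $s_0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $u_0$ is admissible, so Theorem~\ref{short} gives a solution on
some $[0,s_0]$. By Theorems~\ref{oblique} and \ref{c2}, Theorem~\ref{krylov}
applies with $\F$ as in \eqref{Fdef}. Thus any solution on $[0,t_1]$ satisfies
\begin{equation}\label{holder}
\|\nabla u(\cdot,t)\|_{C^{1+\alpha'}(\cOm)}\le C\qquad\text{for }s_0\le t\le t_1,
\end{equation}
with $C$ and $\alpha'\le\alpha$ independent of $t_1$. For $t_1\ge s_0$,
Theorem~\ref{short} with initial value $u(\cdot,t_1)$ then extends the
solution by a time independent of $t_1$. The two pieces join to a solution
because the equation makes their time derivatives agree at $t_1$. Repeating
this gives a solution for all $t\ge0$.

To prove convergence, put $z=e^{\dot u}$. Since $DT=Y_p\,w$, the equation says
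that $fz=g(T)|\det DT|$. By Lemma~\ref{static}, for every bounded continuous
function $\zeta$ on $\Oms$ and every $t$,
\begin{equation}\label{push}
\int_\Om\zeta(T)\,fz\,dx=\int_{\Oms}\zeta g\,dy .
\end{equation}
Taking $\zeta=1$ gives $\int_\Om f(z-1)=0$. Next fix $t_0>0$ and define
$\zeta$ by $\zeta(T(x,t_0))=z(x,t_0)-1$. This function is $C^1$ with bounded
gradient. Differentiate \eqref{push} in $t$ at $t_0$, using
$\dot T=Y_p\nabla\dot u=DT\,w^{-1}\nabla\dot u$. The result is
\[
\int_\Om f\,w^{ij}z_iz_j+\int_\Om f\,(z-1)\dot z=0 .
\]
By Theorem~\ref{c2} and the Poincar\'e inequality, there is $\omega>0$ such
that for all $t>0$
\[
\frac{d}{dt}\int_\Om f(z-1)^2=-2\int_\Om f\,w^{ij}z_iz_j
\le-2\omega\int_\Om f(z-1)^2 .
\]
As $\dot u$ is bounded, it follows that
$\|\dot u(\cdot,t)\|_{L^2}\le Ce^{-\omega t}$. Thus $u(\cdot,t)$ converges
exponentially in $L^2(\Om)$ to some $u^\infty$. By \eqref{holder} and
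interpolation, it also converges exponentially in $C^2(\cOm)$.

The limit is admissible, by Theorem~\ref{c2} and the boundary condition.
Letting $t\to\infty$ in \eqref{flow} shows that it satisfies the equation in
\eqref{elliptic}. Finally, by Lemma~\ref{static}, $u^\infty$ is $c$-convex and
$Y[u^\infty](\Om)=\Oms$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK1} F. Abedin and J. Kitagawa, Exponential convergence of parabolic
optimal transport on bounded domains, \emph{Anal. PDE} 13 (2020), 2183--2204.

\bibitem{AK2} F. Abedin and J. Kitagawa, A perturbative approach to the
parabolic optimal transport problem for non-MTW costs, arXiv:2108.01253.

\bibitem{BW} S. Brendle and M. Warren, A boundary value problem for minimal
Lagrangian graphs, \emph{J. Differential Geom.} 84 (2010), 267--287.

\bibitem{DKPS} N. Deb, Y.-H. Kim, S. Pal, and G. Schiebinger, Wasserstein
mirror gradient flow as the limit of the Sinkhorn algorithm, arXiv:2307.16421.

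\bibitem{JT} F. Jiang and N. S. Trudinger, On Pogorelov estimates in optimal
transportation and geometric optics, \emph{Bull. Math. Sci.} 4 (2014),
407--431.

\bibitem{JTY} F. Jiang, N. S. Trudinger, and X.-P. Yang, On the Dirichlet
problem for Monge--Amp\`ere type equations, \emph{Calc. Var. Partial
Differential Equations} 49 (2014), 1223--1236.

\bibitem{KM} Y.-H. Kim and R. J. McCann, Continuity, curvature, and the
general covariance of optimal transportation, \emph{J. Eur. Math. Soc.} 12
(2010), 1009--1040.

\bibitem{KSW} Y.-H. Kim, J. Streets, and M. Warren, Parabolic optimal
transport equations on manifolds, \emph{Int. Math. Res. Not.} (2012),
4325--4350.

\bibitem{K} J. Kitagawa, A parabolic flow toward solutions of the optimal
transportation problem on domains with boundary, \emph{J. Reine Angew. Math.}
672 (2012), 127--160; arXiv:1007.4526.

\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential
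Equations}, World Scientific, 1996.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger, and J. Urbas, The Neumann problem
for equations of Monge--Amp\`ere type, \emph{Comm. Pure Appl. Math.} 39
(1986), 539--563.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger, and X.-J. Wang, Regularity of
potential functions of the optimal transportation problem, \emph{Arch. Ration.
Mech. Anal.} 177 (2005), 151--183.

\bibitem{SS} O. C. Schn\"urer and K. Smoczyk, Neumann and second boundary
value problems for Hessian and Gauss curvature flows, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 1043--1073.

\bibitem{St} A. Stahl, Convergence of solutions to the mean curvature flow
with a Neumann boundary condition, \emph{Calc. Var. Partial Differential
Equations} 4 (1996), 421--441.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, On the second boundary value
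problem for Monge--Amp\`ere type equations and optimal transportation,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 8 (2009), 143--174.

\bibitem{U} J. Urbas, On the second boundary value problem for equations of
Monge--Amp\`ere type, \emph{J. Reine Angew. Math.} 487 (1997), 115--124.

\end{thebibliography}

\end{document}
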